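\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\HT{ht}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Sig{Sig}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\g{{\mathfrak g}}

\begin{document}
\title{Signatures for infinite-dimensional representations of complex reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the signature, on every $K$-type, of the invariant Hermitian form on an irreducible principal series representation of a complex reductive group. It is a signed sum of weight multiplicities, indexed by mutually orthogonal roots. Together with the twisted Kazhdan--Lusztig polynomials for a single infinitesimal character, it gives the signature of every irreducible Hermitian representation with no deformation algorithm. Unitarity becomes an explicit finite identity in the weight lattice modulo the Weyl group. When the Weyl group contains $-1$, the formula for spherical representations of regular infinitesimal character involves no Kazhdan--Lusztig polynomials. The proof rests on an exact calculation of the change of signature across one wall.
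\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose $G$ is a complex connected reductive algebraic group, regarded as a real Lie group, and $K$ is a maximal compact subgroup. Suppose $Y$ is an irreducible $(\g,K)$-module with a nonzero invariant Hermitian form. We always normalize the form to be positive on the lowest $K$-type, which is unique and has multiplicity one. For each irreducible representation $V$ of $K$ we get a form on $\Hom_K(V,Y)$, of some signature $(p_V,q_V)$. The \emph{signature character} of $Y$ is the formal sum
\begin{equation}
\Sig(Y)=\sum_V (p_V-q_V)\,V .
\end{equation}
The module $Y$ is unitary exactly when $\Sig(Y)=Y|_K$.

For finite-dimensional representations of real reductive groups, Kalinov, Vogan and Xu \cite{KVX} found a signature formula comparable to Weyl's dimension formula. For infinite-dimensional representations, which are the ones that matter for unitarity, the general method is the algorithm of Adams, van Leeuwen, Trapa and Vogan \cite{ALTV}. It deforms the continuous parameter to zero, computes Kazhdan--Lusztig polynomials at each point of reducibility on the way, and starts over with each representation that appears there. We show that for complex groups the outcome of this recursion has a closed form (Theorems \ref{thm:main} and \ref{thm:irr}).

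The answer is simplest in the following case. Fix a maximal torus $T\subset K$, with character lattice $X^*$, roots $R$ and Weyl group $W$. Put $E=X^*\otimes{\mathbb R}$, and write $\xi_\alpha=\langle\xi,\alpha^\vee\rangle$ for $\xi\in E$ and $\alpha\in R$. For $\xi\in X^*$ let $V(\xi)$ be the $\xi$ weight space of $V$, and put
\begin{equation}
[\xi]=\Ind_T^K(e^\xi)=\sum_V \dim V(\xi)\cdot V .
\end{equation}
This depends only on the orbit $W\xi$, and distinct orbits give linearly independent characters.

\begin{theorem}\label{thm:special}
Suppose $G$ is simple of rank $r$ and of type $D_{2n}$, $E_7$ or $E_8$, and $\nu\in E$ is dominant and regular. Let $J(\nu)$ be the irreducible spherical representation of infinitesimal character $(\nu,\nu)$. A \emph{frame} is a set $\varphi=\{\beta_1,\ldots,\beta_r\}$ of mutually orthogonal positive roots. Put
$$\epsilon(\varphi)=\prod_{i=1}^r(-1)^{\HT_i(\beta_i)-1},\qquad
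\chi(k,t)=\begin{cases}1&(|k|<t)\\ 1/2&(|k|=t)\\ 0&(|k|>t),\end{cases}$$
where $\HT_i$ is the height in the system of roots orthogonal to $\beta_1,\ldots,\beta_{i-1}$.
\begin{enumerate}
\item The sign $\epsilon(\varphi)$ does not depend on the ordering of $\varphi$.
\item The representation $J(\nu)$ is Hermitian, and
$$\Sig(J(\nu))=\sum_\varphi\epsilon(\varphi)\sum_{k\in\Z^\varphi}\ \prod_{\beta\in\varphi}(-1)^{k_\beta}\chi(k_\beta,\nu_\beta)\cdot\Big[\sum_{\beta\in\varphi}k_\beta\beta\Big].$$
\item It is unitary if and only if this sum equals $\sum_{y\in W(\nu)}\sgn(y)[\nu-y\nu]$. Here $W(\nu)$ is the Weyl group of the roots $\alpha$ with $\nu_\alpha\in\Z$.
\end{enumerate}
\end{theorem}

Each frame defines a subgroup locally isomorphic to $SL(2,\C)^r$, and the inner sum in (2) is the signature formula for that subgroup. So the signature for $G$ is an alternating sum of products of rank one signatures. There are $3$ frames for $D_4$, $135$ for $E_7$, and $2025$ for $E_8$.

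Two specializations connect this with known results. First, take for $V$ the adjoint representation, and suppose no $\nu_\alpha$ is an integer. Then
\begin{equation}\label{eq:adjoint}
q_V=\sum_{\alpha>0,\ \nu_\alpha>1}(-1)^{\HT(\alpha)-1}.
\end{equation}
This is the formula for the reflection representation of a graded Hecke algebra, which appears in \cite[\S 2]{Ci} and is attributed there to Crisan.

Second, fix $V$ with weights in the root lattice, and move $\nu$ deep into the dominant chamber. The form on $V(0)$ then tends to the one defined by the longest element $w_0\in W$ (see \eqref{eq:cj}). Its signature is the trace on $V$ of a representative of $w_0$. Up to sign, that is the signature of $V$ as a representation of the split real form, the number computed in \cite{KVX}. Our formula passes from $\dim V(0)$ at $\nu=0$ to that finite-dimensional signature at $\nu=\infty$.

The determinant of the form on $V(0)$ goes back to Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}; it determines only the parity of $q_V$. The method of following signatures across walls by the Jantzen filtration is Vogan's \cite{V84}. Yee \cite{Yee} used it to obtain a formula for Verma modules, as a sum over subsets of the walls crossed. Davis and Vilonen \cite{DV2} express signatures through Hodge filtrations. The work closest to ours is Ciubotaru's \cite{Ci}. For simply laced graded Hecke algebras he computes the signature on the symmetric square of the reflection representation, by relating the jump at a wall to the reflection representation of the orthogonal root subsystem. We prove that for complex groups such a relation holds on all $K$-types, in all Cartan types. Signed sums over frames also appear in Herb's formula for discrete series characters \cite{Herb,EMR}, and Lemma \ref{lemma:frames} is a version of facts from that theory.

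Our formulas are for complex groups only; we do not know such formulas for other real forms. The unitarity criterion they give is a finite identity for each representation, and not a list of the unitary dual.

Section \ref{sec:ps} recalls the principal series and their intertwining operators, and reduces the problem to spherical representations of groups with $-1\in W$. Section \ref{sec:roots} defines the signs in the formula. Section \ref{sec:wall} contains the main calculation, the jump across one wall (Proposition \ref{prop:wall}). Section \ref{sec:sig} adds up the jumps (Theorem \ref{thm:main}). Section \ref{sec:irr} passes to all irreducible representations (Theorem \ref{thm:irr}), shows that a regular spherical signature is the average of the neighboring ones (Theorem \ref{thm:average}), and ends with the proof of Theorem \ref{thm:special}.

\section{Principal series and Hermitian representations}\label{sec:ps}

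Let $H$ be the complex torus containing $T$. Fix a Borel subgroup $B=HN$, with positive roots $R_B^+$. For $\mu\in X^*$ and $\nu\in E_\C$, consider the character of $H$ whose composition with each cocharacter $\eta$ is
$$z\mapsto (z/|z|)^{\langle\mu,\eta\rangle}\,|z|^{2\langle\nu,\eta\rangle}.$$
Let $I(\mu,\nu)$ be the $(\g,K)$-module obtained from it by normalized induction from $B$. Its infinitesimal character is $(\nu+\mu/2,\nu-\mu/2)$. We realize it on a space of functions on $K$ that does not depend on $\nu$. The facts in the next proposition, and those about intertwining operators that follow, are classical; see \cite{Duflo}.

\begin{proposition}\label{prop:class}\leavevmode
\begin{enumerate}
\item We have $I(\mu,\nu)|_K=[\mu]$. The lowest $K$-type $V_\mu$ has extremal weight $\mu$ and multiplicity one. Let $J(\mu,\nu)$ be the composition factor containing it. Every irreducible $(\g,K)$-module is some $J(\mu,\nu)$, and $(\mu,\nu)$ is unique up to $W$.
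\item The composition factors of $I(\mu,\nu)$ depend only on the $W$ orbit of $(\mu,\nu)$. If $\nu$ is real and dominant, then $J(\mu,\nu)$ is the unique irreducible quotient.
\item The module $I(\mu,\nu)$ is reducible if and only if $\nu_\alpha-|\mu_\alpha|/2$ is a positive integer for some $\alpha\in R$.
\item For real $\nu$, the module $J(\mu,\nu)$ is Hermitian if and only if $w\mu=\mu$ and $w\nu=-\nu$ for some $w\in W$.
\end{enumerate}
\end{proposition}

Every irreducible Hermitian module is unitarily induced from a Hermitian module with real parameter for a Levi subgroup, twisted by a unitary character \cite[Theorem 16.10]{Knapp}. Unitary induction induces signature characters. So from now on the parameters of Hermitian modules are real.

In (4) we may take $w$ to be an involution, for example the longest element of the stabilizer of $\mu$ for a positive system making $\nu$ dominant. For any involution $w\in W$ put
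\begin{equation}
E_w=\{\xi\in E\mid w\xi=-\xi\},\qquad R_w=R\cap E_w .
\end{equation}
An involution is a product of reflections in mutually orthogonal roots \cite{Carter}. Therefore $R_w$ spans $E_w$, and $w$ is the element $-1$ of the Weyl group of $R_w$. When $I(\mu,\nu)$ is irreducible and Hermitian, we write
\begin{equation}
\Sigma(\mu,\nu)=\Sig(I(\mu,\nu)).
\end{equation}
This depends only on the $W$ orbit of $(\mu,\nu)$.

Fix a pinning compatible with $K$, and let $\bar s\in K$ be the usual representative of a simple reflection $s$. For $x\in W$ let $\bar x$ be the product of these along a reduced word, and put
$$R(x)=\{\beta\in R_B^+\mid x\beta\notin R_B^+\}.$$
The standard intertwining integral
$$A(x;\mu,\nu)\colon I(\mu,\nu)\rightarrow I(x\mu,x\nu)$$
is meromorphic in $\nu$, and factors along reduced words. On the lowest $K$-type it is a nonzero constant, independent of $\nu$, times
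\begin{equation}\label{eq:cfunction}
\prod_{\beta\in R(x)}\big(\nu_\beta+|\mu_\beta|/2\big)^{-1}.
\end{equation}

Write $a(x,\nu)$ for the multiple of $A(x;0,\nu)$ that fixes the spherical vector. The $V^*$-isotypic part of $I(0,\nu)$ is $V^*\otimes V(0)$, and $a(x,\nu)$ acts on the factor $V(0)$. For a simple root $\alpha$, let $V(0)_j$ be the part of $V(0)$ lying in representations of dimension $2j+1$ of the root $SU(2)$. Then $a(s_\alpha,\nu)$ acts on $V(0)_j$ by the scalar $c_j(\nu_\alpha)$, where
\begin{equation}\label{eq:cj}
c_j(t)=\prod_{i=1}^j\frac{i-t}{i+t}.
\end{equation}
As $t\to\infty$ this tends to $(-1)^j$, which is the action of $\bar s_\alpha$ on $V(0)_j$. The factorization shows that $a(x,\nu)$ is holomorphic where no $\nu_\beta$ with $\beta\in R(x)$ is a negative integer. It is invertible where none is a nonzero integer.

If $w_0=-1$ and $\nu$ is real, the normalized invariant form on $I(0,\nu)$ is
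\begin{equation}\label{eq:form}
\langle f,g\rangle_\nu=\int_K \big(a(w_0,\nu)f\big)(k)\,\overline{g(k)}\,dk .
\end{equation}
Where they are defined and invertible, the operators $a(x,\nu)$ are isometries for these forms. (At irreducible points this is the uniqueness of the normalized form, and it extends by continuity.)

\begin{lemma}\label{lemma:levi}
Suppose $w$ is an involution fixing $\mu$, $\nu\in E_w$, and $I(\mu,\nu)$ is irreducible. Let $L\supset H$ be the Levi subgroup with roots $R_w$.
\begin{enumerate}
\item If $\Sigma_L(0,\nu)=\sum n_\xi[\xi]_L$, then $\Sigma(\mu,\nu)=\sum n_\xi[\mu+\xi]$.
\item The function $\Sigma(\mu,\cdot)$ is constant on a neighborhood of $\nu$ in $E_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mu$ is orthogonal to $R_w$, the character $e^\mu$ extends to a unitary character $\tau$ of $L$, with $I_L(\mu,\nu)=I_L(0,\nu)\otimes\tau$. By Proposition \ref{prop:class}, this module is irreducible and Hermitian, and $I(\mu,\nu)$ is induced from it. The induced form is given by integration over $K$. Its signature character is therefore $\Ind_{K\cap L}^K(\Sigma_L(0,\nu)\otimes\tau)$. The line $V_\mu(\mu)$ transforms under $K\cap L$ by $\tau$, so the one occurrence of $V_\mu$ comes from the spherical vector of $I_L(0,\nu)$. The induced form is thus positive on $V_\mu$, and (1) follows.

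The center of $L$ acts trivially on $I_L(0,\nu)$. So (1) reduces (2) to the case that $G$ is semisimple, $w=-1$, $\mu=0$, and $\nu$ is dominant. There the form \eqref{eq:form} is continuous and nondegenerate near $\nu$.
\end{proof}

\section{Orthogonal roots}\label{sec:roots}

In this section $R$ is a root system of rank $r$ whose Weyl group contains $-1$, and $R^+$ is any positive system. For $\alpha\in R^+$ put $R_\alpha=R\cap\alpha^\perp$, with positive system $R^+\cap R_\alpha$. This is the system $R_w$ for the involution $w=-s_\alpha$. It therefore has rank $r-1$, and its Weyl group again contains $-1$. In particular, every set of mutually orthogonal positive roots is contained in a \emph{frame}, that is, in such a set with $r$ elements.

Let $\ell$ be the length function defined by $R^+$. For $\alpha\in R^+$ and an integer $k$, put
\begin{equation}\label{eq:sigma}
h(\alpha)=\frac12\sum_{\beta\in R^+}|\alpha_\beta|,\qquad
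\sigma_R(\alpha,k)=(-1)^{(\ell(s_\alpha)-1)/2+k\,h(\alpha)} .
\end{equation}
The number $h(\alpha)$ is $W$-invariant, so it is the height of the dominant root conjugate to $\alpha$.

For a sequence $\beta_1,\ldots,\beta_m$ of mutually orthogonal positive roots, define $\HT_i$ as in Theorem \ref{thm:special}, and put
$$\epsilon(\beta_1,\ldots,\beta_m)=\prod_{i=1}^m(-1)^{\HT_i(\beta_i)-1}.$$

\begin{lemma}\label{lemma:frames}
Suppose that $R$ is also simply laced.
\begin{enumerate}
\item We have $\sigma_R(\alpha,k)=(-1)^{\HT(\alpha)-1+k}$.
\item The sign $\epsilon(\beta_1,\ldots,\beta_m)$ depends only on the set $S=\{\beta_1,\ldots,\beta_m\}$.
\item The sum of $\epsilon(\varphi)$ over the frames $\varphi\supset S$ is $\epsilon(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Because $-1\in W$, all the exponents $m_i$ of $R$ are odd. In the simply laced case $\ell(s_\alpha)=2\HT(\alpha)-1$, and $h(\alpha)$ is the largest exponent of the simple factor containing $\alpha$. This proves (1).

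For (2) it is enough to exchange two consecutive roots $\alpha$ and $\beta$, and we may assume they come first. We must show that
$$d=\big(\HT_R(\alpha)-\HT_{R_\beta}(\alpha)\big)-\big(\HT_R(\beta)-\HT_{R_\alpha}(\beta)\big)$$
is even. Since $\HT_R(\alpha)=\frac12\sum_{\gamma\in R^+}\gamma_\alpha$, we have $d=\frac12\sum(\gamma_\alpha-\gamma_\beta)$, summed over the positive roots $\gamma$ orthogonal to neither $\alpha$ nor $\beta$. For these roots $\gamma_\alpha$ and $\gamma_\beta$ are $\pm1$. So $d$ has the parity of the number of roots $\gamma\in R$ with $(\gamma_\alpha,\gamma_\beta)=(1,-1)$. The involution $-s_\alpha s_\beta$ acts on this set. A fixed point would equal $(\alpha-\beta)/2$, which is too short to be a root. Hence $d$ is even.

For (3), list the roots of $S$ first and pass to the roots orthogonal to $S$. This reduces us to $S=\emptyset$. Now count pairs $\alpha\in\varphi$, using induction on $r$ for $R_\alpha$:
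$$r\sum_\varphi\epsilon(\varphi)=\sum_{\alpha\in R^+}(-1)^{\HT(\alpha)-1}=r .$$
The second equality holds because $\sum_{\alpha\in R^+}q^{\HT(\alpha)}=\sum_i(q+\cdots+q^{m_i})$ and each $m_i$ is odd.
\end{proof}

\section{Crossing a wall}\label{sec:wall}

Assume in this section that $G$ is semisimple and $w_0=-1$. Every irreducible representation of $K$ is then self-dual.

Suppose first that $\alpha$ is simple for $R_B^+$, and fix an integer $k>0$. Put
\begin{equation}\label{eq:x}
s=s_\alpha,\qquad x=-s .
\end{equation}
Then $x\alpha=\alpha$, $R(x)=R_B^+-\{\alpha\}$, and $w_0=sx$ with lengths adding.

For $\nu$ on the wall $\nu_\alpha=k$, the kernel of $a(s,\nu)$ is the submodule
\begin{equation}\label{eq:sub}
I'=\bigoplus_V V^*\otimes\bigoplus_{j\ge k}V(0)_j .
\end{equation}
For $SL(2,\C)$ this is the principal series $I(k\alpha,0)$. Induction by stages through the parabolic subgroup $P_\alpha\supset B$ of semisimple rank one gives in general
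\begin{equation}\label{eq:subiso}
I'\simeq I(k\alpha,\nu-k\alpha/2).
\end{equation}
As a map of functions on $K$, this isomorphism does not depend on the point $\nu$ of the wall.

The lowest $K$-type of $I'$ is $V=V_{k\alpha}$. Let $v$ be a vector of the extremal weight $k\alpha$, and $f_\alpha$ the root vector for $-\alpha$. The multiplicity space of $V$ in $I'$ is the line $V(0)_k$, spanned by $u=f_\alpha^kv$.

\begin{lemma}\label{lemma:scalar}
For $\nu_\alpha=k$, the operator $a(x,\nu)$ preserves $I'$, and
$$a(x,\nu)\,u=\prod_{\beta\in R_B^+,\ \alpha_\beta<0}(-1)^{k\alpha_\beta}\,\frac{\nu_\beta}{(s\nu)_\beta}\cdot u .$$
\end{lemma}

\begin{proof}
Since $x\alpha=\alpha$, the element $\bar x$ centralizes the root $SL(2)$ for $\alpha$ \cite[9.3.5]{Springer}. The integral $A(x;0,\nu)$ is taken over the unipotent radical opposite to that of $P_\alpha$. Such an integral is defined for representations induced from any representation of the Levi subgroup of $P_\alpha$, and is functorial in the inducing representation. So it preserves $I'$, and by \eqref{eq:subiso} its restriction to $I'$ is $A(x;k\alpha,\nu-k\alpha/2)$, up to a constant independent of $\nu$. This holds first on the part of the wall where the integrals converge, and then everywhere by continuation.

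Apply \eqref{eq:cfunction} to $I'$ and to $I(0,\nu)$, and divide. For some constant $C$, the eigenvalue of $a(x,\nu)$ on $u$ is
\begin{equation}\label{eq:ratio}
C\prod_{\beta\in R(x)}\frac{\nu_\beta}{\nu_\beta-k\alpha_\beta/2+k|\alpha_\beta|/2}
=C\prod_{\beta\in R_B^+,\ \alpha_\beta<0}\frac{\nu_\beta}{(s\nu)_\beta}.
\end{equation}
To find $C$, let $\nu$ go to infinity along the wall in the direction $\rho-\alpha/2$, where $\rho$ is half the sum of $R_B^+$. This direction is fixed by $s$ and is positive on the coroots of $R(x)$. The product in \eqref{eq:ratio} tends to $1$. By \eqref{eq:cj}, $a(x,\nu)$ tends to $\bar x$ on $V(0)$. So $C$ is the eigenvalue of $\bar x$ on $u$. Since $\bar x$ commutes with $f_\alpha$, it is also the eigenvalue of $\bar x$ on $v$.

Let $v_0\in V$ be a highest weight vector, of weight $\xi_0$. For $\xi=y\xi_0$ put $v_\xi=\bar yv_0$. This does not depend on $y$, because $\bar s_\delta$ fixes $v_0$ for each simple root $\delta$ orthogonal to $\xi_0$. For any simple root $\delta$ we have
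$$\bar s_\delta v_\xi=\begin{cases}v_{s_\delta\xi}&(\xi_\delta\ge0)\\ (-1)^{\xi_\delta}v_{s_\delta\xi}&(\xi_\delta<0).\end{cases}$$
Indeed, if $\xi_\delta>0$ then $s_\delta y$ is longer than $y$. If $\xi_\delta=0$ then the root $SL(2)$ fixes $v_\xi$. The remaining case follows from $\bar s_\delta^2=\delta^\vee(-1)$. Apply this along a reduced word for $x$, starting from $\xi=k\alpha$. We find that $C$ is the product of the $(-1)^{k\alpha_\beta}$ over the $\beta\in R(x)$ with $\alpha_\beta<0$.
\end{proof}

We can now drop the assumption that $\alpha$ is simple.

\begin{proposition}\label{prop:wall}
Suppose $\nu\in E$ and $\alpha\in R_B^+$, that $\nu_\alpha=k$ is a positive integer, and that $\nu_\beta\notin\Z$ for all roots $\beta\ne\pm\alpha$. Define $\sigma_R$ using the positive system $R^+$ that makes $\nu$ dominant. Fix $y\in E$ with $y_\alpha=1$.
\begin{enumerate}
\item The radical of $\langle\,,\rangle_\nu$ is isomorphic to $I(k\alpha,\nu-k\alpha/2)$, and is irreducible.
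\item The derivative of $\langle\,,\rangle_{\nu+ty}$ at $t=0$ restricts to a nondegenerate invariant form on the radical. Its sign on the lowest $K$-type is $\sigma_R(\alpha,k)$.
\item For small $t>0$,
$$\Sigma(0,\nu+ty)-\Sigma(0,\nu-ty)=2\,\sigma_R(\alpha,k)\,\Sigma(k\alpha,\nu-k\alpha/2).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $z\in W$ with $z\alpha$ simple. Then $\alpha\notin R(z)$, so $a(z,\cdot)$ is a holomorphic family of invertible isometries near $\nu$. Replacing $(\alpha,\nu,y)$ by $(z\alpha,z\nu,zy)$ changes neither the assertions nor the sign $\sigma_R$. So we may assume that $\alpha$ is simple for $R_B^+$, and use the notation \eqref{eq:x}.

We have
\begin{equation}\label{eq:factor}
a(w_0,\nu+ty)=a\big(s,x(\nu+ty)\big)\,a(x,\nu+ty).
\end{equation}
The left factor acts on $V(0)_j$ by $c_j(k+t)$. At $t=0$ the right factor is invertible, and preserves $I'$ by Lemma \ref{lemma:scalar}. So the radical is $I'$. Its infinitesimal character is $(\nu,s\nu)$. Only $\pm\alpha$ are integral, and $\nu_\alpha=-(s\nu)_\alpha$. Proposition \ref{prop:class}(3) now shows that $I'$ is irreducible. This proves (1).

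Differentiate the invariance of $\langle\,,\rangle_{\nu+ty}$, and evaluate on two vectors of the radical. The terms involving the derivative of the representation vanish. So the derivative of the form is invariant on $I'$.

Next differentiate \eqref{eq:factor} at $t=0$, apply the result to $u$, and pair with $u$. The operator $a(s,x\nu)$ is self-adjoint on $V(0)$ and kills $u$, so the term with the derivative of the right factor vanishes. What remains is a positive multiple of $c_k'(k)$ times the scalar in Lemma \ref{lemma:scalar}. By \eqref{eq:cj}, $c_k'(k)$ has sign $(-1)^k$.

The roots other than $\pm\alpha$ that are not orthogonal to $\alpha$ fall into quadruples $\{\pm\beta,\pm s\beta\}$. Each quadruple contains exactly one root $\beta\in R_B^+$ with $\alpha_\beta<0$, and so gives one factor in Lemma \ref{lemma:scalar}. The ratio $\nu_\beta/(s\nu)_\beta$ is negative when the quadruple contains two roots of $R^+$ made negative by $s$. Otherwise it contains no such root, and the ratio is positive. The number of negative ratios is therefore $(\ell(s_\alpha)-1)/2$, with length measured by $R^+$. Moreover the sum of $|\alpha_\beta|$ over the quadruples is $h(\alpha)-1$. Altogether the sign on $u$ is
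$$(-1)^k\,(-1)^{k(h(\alpha)-1)}\,(-1)^{(\ell(s_\alpha)-1)/2}=\sigma_R(\alpha,k).$$
In particular the form on the irreducible module $I'$ is nonzero, hence nondegenerate. This proves (2).

Finally, suppose a smooth family of Hermitian forms on a finite-dimensional space has a derivative at $t=0$ that is nondegenerate on the radical. Then $p-q$ jumps at $t=0$ by twice the value of $p-q$ for that derivative on the radical. Applying this to each multiplicity space gives (3).
\end{proof}

\section{Signature calculation}\label{sec:sig}

Return to a general $G$, and fix an involution $w\in W$. Call $\nu\in E_w$ \emph{generic} if all the numbers $\nu_\alpha$ and $\nu_\alpha/\nu_\beta$, for $\alpha\ne\pm\beta$ in $R_w$, are irrational. Such points are dense. By Lemma \ref{lemma:levi}(2), it is enough to compute $\Sigma(\mu,\nu)$ for generic $\nu$.

For generic $\nu$, let $R_w^+$ be the positive system of $R_w$ making $\nu$ dominant. A \emph{chain below $\nu$} is a sequence
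$$\mathbf c=\big((\beta_1,k_1),\ldots,(\beta_m,k_m)\big)\qquad(m\ge0)$$
of mutually orthogonal roots $\beta_i\in R_w^+$ and positive integers $k_i$, with
\begin{equation}\label{eq:chain}
1>k_1/\nu_{\beta_1}>k_2/\nu_{\beta_2}>\cdots>k_m/\nu_{\beta_m}.
\end{equation}
Equivalently, a chain is a set of orthogonal positive roots $\beta$ labelled by integers $0<k_\beta<\nu_\beta$; the ordering is then forced. Write $R_i$ for the set of roots in $R_w$ orthogonal to $\beta_1,\ldots,\beta_{i-1}$, with the positive system inherited from $R_w^+$. Using \eqref{eq:sigma}, put
$$|\mathbf c|=m,\qquad \sigma(\mathbf c)=\prod_{i=1}^m\sigma_{R_i}(\beta_i,k_i),\qquad \xi(\mathbf c)=\sum_{i=1}^m k_i\beta_i .$$

\begin{theorem}\label{thm:main}
Suppose $G$ is a complex connected reductive group, $w\in W$ is an involution fixing $\mu\in X^*$, and $\nu\in E_w$ is generic. Assume that $I(\mu,\nu)$ is irreducible. Then
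$$\Sig(I(\mu,\nu))=\sum_{\mathbf c\ \text{\rm below}\ \nu}2^{|\mathbf c|}\,\sigma(\mathbf c)\,\big[\mu+\xi(\mathbf c)\big].$$
That is, for every irreducible representation $V$ of $K$,
$$p_V-q_V=\sum_{\mathbf c\ \text{\rm below}\ \nu}2^{|\mathbf c|}\,\sigma(\mathbf c)\,\dim V\big(\mu+\xi(\mathbf c)\big).$$
\end{theorem}

\begin{proof}
We use induction on the rank of $R_w$. If it is zero, then $\nu=0$ and $I(\mu,0)$ is unitary. In general, Lemma \ref{lemma:levi}(1) lets us assume that $G$ is semisimple, $w=-1$ and $\mu=0$. We may also assume that $\nu$ is dominant for $B$.

Follow the segment $t\nu$ for $0\le t\le1$. At $t=0$ the signature character is $[0]$. It is constant between the points of reducibility, which are $t=k/\nu_\alpha$ for $\alpha\in R^+$ and $0<k<\nu_\alpha$. Because $\nu$ is generic, only $\pm\alpha$ are integral at such a point. Proposition \ref{prop:wall} gives
\begin{equation}\label{eq:jumps}
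\Sigma(0,\nu)=[0]+\sum_{\alpha\in R^+}\ \sum_{0<k<\nu_\alpha}2\,\sigma_R(\alpha,k)\,\Sigma\Big(k\alpha,\ \frac{k}{\nu_\alpha}\nu-\frac{k\alpha}{2}\Big).
\end{equation}

Consider one term, and write its parameter as $(k\alpha,\nu')$. The involution $-s_\alpha$ fixes $k\alpha$ and negates $\nu'$, and its root system is $R_\alpha$. For $\beta\in R_\alpha$ we have $\nu'_\beta=k\nu_\beta/\nu_\alpha$. So $\nu'$ is generic, and dominant for $R^+\cap R_\alpha$. By induction, $\Sigma(k\alpha,\nu')$ is the sum over the chains in $R_\alpha$ below $\nu'$.

These are the sequences $((\beta_2,k_2),\ldots,(\beta_m,k_m))$ in $R_\alpha$ with
$$k/\nu_\alpha>k_2/\nu_{\beta_2}>\cdots>k_m/\nu_{\beta_m}.$$
Placing $(\alpha,k)$ in front gives each chain below $\nu$ that begins with $(\alpha,k)$, exactly once. The factors $2$ and $\sigma_R(\alpha,k)$, and the weight $k\alpha$, are those required by the definitions. The term $[0]$ in \eqref{eq:jumps} is the empty chain.
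\end{proof}

In type $B_2$ the sign $\sigma(\mathbf c)$ really depends on the ordering \eqref{eq:chain}. In the simply laced case it does not, and the sum factors.

\begin{corollary}\label{cor:frames}
Suppose that $I(\mu,\nu)$ is irreducible, that $w$ is an involution fixing $\mu$ with $\nu\in E_w$, and that $R_w$ is simply laced. Choose $R_w^+$ making $\nu$ dominant. Then
$$\Sig(I(\mu,\nu))=\sum_\varphi\epsilon(\varphi)\sum_k(-1)^{\sum k_\beta}\Big[\mu+\sum_{\beta\in\varphi}k_\beta\beta\Big].$$
Here $\varphi$ runs over the frames of $R_w^+$, and $k$ over the elements of $\Z^\varphi$ with $|k_\beta|\le\nu_\beta$ for all $\beta$.
\end{corollary}

\begin{proof}
No $\nu_\beta$ with $\beta\in R_w^+$ is a positive integer. So neither side changes when $\nu$ is moved slightly into the open dominant chamber of $R_w^+$, and we may assume that $\nu$ is generic. Extend $e^\xi\mapsto[\xi]$ linearly to the group ring of $X^*$, and put
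$$g_\beta=2\sum_{0<k<\nu_\beta}(-1)^ke^{k\beta}.$$
By Theorem \ref{thm:main} and Lemma \ref{lemma:frames}, the signature character is the image of
$$e^\mu\sum_S\epsilon(S)\prod_{\beta\in S}g_\beta=e^\mu\sum_\varphi\epsilon(\varphi)\prod_{\beta\in\varphi}(1+g_\beta),$$
where $S$ runs over the sets of mutually orthogonal positive roots. The reflection $s_\beta$ fixes $\mu$ and the other roots of $\varphi$. So we may replace each $2e^{k\beta}$ by $e^{k\beta}+e^{-k\beta}$ without changing the image.
\end{proof}

As an example, take $G$ of type $G_2$ and $\mu=0$. Consider the dominant alcove in which $1<\nu_\beta<2$ for the two highest coroots, and $\nu_\beta<1$ for the others. The corresponding roots $\beta$ and $\beta'$ are short and not orthogonal. Their reflections have lengths $5$ and $3$, and $h=3$ for both. So
$$\Sigma(0,\nu)=[0]-2[\beta]+2[\beta']=[0].$$
These representations are therefore unitary. They form the second piece of the complementary series found by Duflo \cite{Duflo2}.

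Theorem \ref{thm:main} also applies to part of the $p$-adic problem. If twice a root is never a weight of $V$, then \eqref{eq:cj} says that $a(s_\alpha,\nu)$ acts on $V(0)$ by $(1+\nu_\alpha s_\alpha)/(1+\nu_\alpha)$. This is the intertwining operator of the graded Hecke algebra with equal parameters. The theorem thus computes the signature of its spherical principal series on all such Weyl group representations $V(0)$.

\section{Irreducible representations}\label{sec:irr}

Suppose $\Gamma=(\mu,\nu)$ is a real parameter, taken up to $W$, with $J(\Gamma)$ Hermitian. For small $t>0$ the module $I(\mu,(1+t)\nu)$ is irreducible. Put
\begin{equation}\label{eq:plus}
\Sigma^+(\Gamma)=\Sigma(\mu,(1+t)\nu).
\end{equation}
This is the sum in Theorem \ref{thm:main}, evaluated at any generic point of $E_w$ close enough to $(1+t)\nu$. When $R_w$ is simply laced, it is the sum in Corollary \ref{cor:frames} evaluated at $\nu$ itself.

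To pass from $\Sigma^+$ to irreducible modules we use the signature multiplicity theorem of \cite{ALTV}, which we now recall. Take $\nu$ dominant. The family $I(\mu,(1+t)\nu)$ defines the Jantzen filtration of $I(\Gamma)$, whose layers $\gr^nI(\Gamma)$ are semisimple. Put
$$U^n_{\Xi,\Gamma}=\Hom_{\g,K}\big(J(\Xi),\gr^nI(\Gamma)\big).$$
Besides the invariant form, the family carries the $c$-invariant form of \cite{ALTV}. Normalize all such forms to be positive on lowest $K$-types. They induce a form on each $U^n_{\Xi,\Gamma}$. Write $\ell(\Gamma)$ for the integral length and $\ell_o(\Gamma)$ for the orientation number; both are explicit counts of roots.

\begin{theorem}[{\cite[Theorem 20.6]{ALTV}; see also \cite[Corollary 4.11]{DV1}}]\label{thm:ALTV}
If $U^n_{\Xi,\Gamma}\ne0$, then $d=(\ell(\Gamma)-\ell(\Xi)-n)/2$ is a nonnegative integer. The $c$-invariant form on $U^n_{\Xi,\Gamma}$ is definite, of sign
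$$(-1)^{d+(\ell_o(\Xi)-\ell_o(\Gamma))/2}.$$
\end{theorem}

For Hermitian $\Gamma$, the Cartan involution $\theta$ acts on the family and on $J(\Gamma)$. Normalize this action to be trivial on the lowest $K$-type. The invariant form is then $\langle f,g\rangle=\langle\theta f,g\rangle^c$. For Hermitian $\Xi$ and $\Gamma$ put
$$Q^\theta_{\Xi,\Gamma}(q)=\sum_n\tr\big(\theta\mid U^n_{\Xi,\Gamma}\big)\,q^{(\ell(\Gamma)-\ell(\Xi)-n)/2}.$$
For each infinitesimal character this is a finite unitriangular matrix. Write its inverse as $(-1)^{\ell(\Psi)-\ell(\Gamma)}P^\theta_{\Gamma,\Psi}(q)$. The $P^\theta$ are the twisted Kazhdan--Lusztig polynomials, for our normalization of the action of $\theta$. They are computed by the algorithm of Lusztig and Vogan \cite{LV1,LV2,AV}. Write $P_{\Gamma,\Psi}$ for the ordinary Kazhdan--Lusztig polynomials.

\begin{theorem}\label{thm:irr}
Suppose $J(\Psi)$ is an irreducible Hermitian representation of the complex group $G$, with real parameter $\Psi$.
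\begin{enumerate}
\item We have
$$\Sig(J(\Psi))=\sum_\Gamma(-1)^{\ell(\Psi)-\ell(\Gamma)+(\ell_o(\Psi)-\ell_o(\Gamma))/2}\,P^\theta_{\Gamma,\Psi}(-1)\,\Sigma^+(\Gamma).$$
The sum is over the Hermitian parameters with the infinitesimal character of $\Psi$, and $\Sigma^+(\Gamma)$ is the sum over chains in Theorem \ref{thm:main}.
\item The representation $J(\Psi)$ is unitary if and only if this finite combination of the characters $[\xi]$, $\xi\in X^*/W$, is equal to
$$\sum_{\Gamma=(\mu,\nu)}(-1)^{\ell(\Psi)-\ell(\Gamma)}\,P_{\Gamma,\Psi}(1)\,[\mu].$$
This sum is over all parameters with the infinitesimal character of $\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The character $\Sigma^+(\Gamma)$ is the sum of the signature characters of the Jantzen layers \cite[\S 3]{V84}. In a layer, the isotypic components of the non-Hermitian modules are isotropic and dual in pairs. They contribute zero.

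Suppose $\Xi$ is Hermitian. The invariant form on $U^n_{\Xi,\Gamma}$ is the $c$-invariant form twisted by the self-adjoint involution $\theta$. By Theorem \ref{thm:ALTV}, its value of $p-q$ is the trace of $\theta$ times the sign given there. Hence
$$\Sigma^+(\Gamma)=\sum_\Xi(-1)^{(\ell_o(\Xi)-\ell_o(\Gamma))/2}\,Q^\theta_{\Xi,\Gamma}(-1)\,\Sig(J(\Xi)).$$
Inverting this gives (1). The sum in (2) is $J(\Psi)|_K$, by the Kazhdan--Lusztig character formula.
\end{proof}

The inversion just used is the one in \cite{ALTV}. What Theorem \ref{thm:main} adds is the value of $\Sigma^+(\Gamma)$, which is the part that \cite{ALTV} computes by recursion through smaller infinitesimal characters.

For regular spherical representations we can do without Theorem \ref{thm:ALTV} and the polynomials altogether. Write $R(\nu_0)$ for the set of roots $\alpha$ with $(\nu_0)_\alpha\in\Z$, and $W(\nu_0)$ for its Weyl group.

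\begin{theorem}\label{thm:average}
Suppose that $G$ is semisimple, $-1\in W$, and $\nu_0\in E$ is regular. Fix a regular element $y\in E$. Then for small $t>0$
$$\Sig(J(0,\nu_0))=\frac1{|W(\nu_0)|}\sum_{z\in W(\nu_0)}\Sigma(0,\nu_0+t\,zy).$$
That is, the signature character at $\nu_0$ is the average of the signature characters in the alcoves whose closures contain $\nu_0$.
\end{theorem}

\begin{proof}
We may assume that $G$ is simply connected and $\nu_0$ is dominant for $B$.

We work in the Witt group of $(\g,K)$-modules of finite length with nondegenerate invariant Hermitian forms. It is the free abelian group on the irreducible Hermitian modules \cite{QSS}, and $\Sig$ is an additive function on it. For a regular direction $y$, let $Z(y)$ be the sum of the classes of the Jantzen layers of the family $I(0,\nu_0+ty)$, with the forms \eqref{eq:form}. Then $\Sig(Z(y))=\Sigma(0,\nu_0+ty)$ for small $t>0$. Put
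$$Z=\sum_{z\in W(\nu_0)}Z(zy).$$
We will show that $Z$ is a multiple of the class of $J(0,\nu_0)$. The trivial $K$-type then shows that the multiple is $|W(\nu_0)|$, which proves the theorem.

\smallskip
\emph{Translation to a wall.} Let $\alpha$ be a simple root of $R(\nu_0)\cap R_B^+$. Choose $\gamma\in X^*$ so that $\nu_1=\nu_0-\gamma$ vanishes on $\alpha^\vee$ and is positive on the other positive integral coroots. Let $F_\gamma$ be the holomorphic representation of extremal weight $\gamma$. It is self-dual, so $F=F_\gamma\otimes\overline{F_\gamma}$ carries a nondegenerate invariant Hermitian form. Let $\psi$ be the functor of tensoring with $F$ and projecting on the infinitesimal character $(\nu_1,\nu_1)$. It is exact and commutes with Hermitian duals, so it acts on the Witt group.

We use the following standard properties of translation functors \cite[Chapter 7]{Vgreen}. The functor $\psi$ takes irreducible modules of infinitesimal character $(\nu_0,\nu_0)$ to irreducible modules or zero, and the nonzero images of inequivalent modules are inequivalent. It kills $Y$ exactly when $\alpha$ lies in the left or the right $\tau$-invariant of $Y$.

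For $\nu$ near $\nu_0$, define $\psi$ by projecting on the infinitesimal characters near $(\nu_1,\nu_1)$. The only weight $\gamma'$ of $F_\gamma$ with $\nu_0+\gamma'\in W\nu_1$ is $-\gamma$. So $\psi I(0,\nu)$ is an analytic family of orthogonal direct summands of $I(0,\nu)\otimes F$, isomorphic to $I(0,\nu-\gamma)$. The normalized form $\langle\,,\rangle_{\nu-\gamma}$ is analytic near $\nu_0$, since $\nu_1$ takes no negative integer value on a positive coroot. The form induced on $\psi I(0,\nu)$ is therefore
$$f(\nu)\,\langle\,,\rangle_{\nu-\gamma}$$
for a real analytic function $f$, its value on the spherical vector.

\smallskip
\emph{The sign of $f$.} The induced form is nonzero exactly when $\psi J(0,\nu)\ne0$. This is the case when $\nu$ lies on no wall. It is also the case when $\nu$ lies on just one wall, belonging to a positive root $\beta\ne\alpha$. For then $\nu_\beta$ and $(\nu-\gamma)_\beta$ are both positive, and translation is an equivalence.

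If $\nu$ lies only on the wall of $\alpha$, then $\psi J(0,\nu)=0$. So $f(\nu)=0$, and $\psi I(0,\nu)$ is the translate of the radical. By Proposition \ref{prop:wall}(2), the derivative of the form across the wall is nondegenerate there. Hence $f$ has a simple zero across this wall.

The intersections of two walls have codimension two. It follows that, off those intersections, $f$ has one sign on each side of the wall of $\alpha$, and the two signs are opposite.

\smallskip
\emph{Cancellation.} Let $Z_1(y)$ be defined like $Z(y)$, for the family $I(0,\nu_1+ty)$ with its normalized forms. Multiplying a family of forms by a function that is positive for $t>0$ only renumbers and rescales the Jantzen layers. So, with a sign $\pm$ that does not depend on $y$,
$$\psi Z(y)=\pm\sgn(y_\alpha)\,Z_1(y).$$
The only integral root in $R(s_\alpha)$ is $\alpha$, and $(\nu_1)_\alpha=0$. So $a(s_\alpha,\cdot)$ is a holomorphic family of invertible isometries near $\nu_1$. It carries $I(0,\nu_1+ty)$ to $I(0,\nu_1+t\,s_\alpha y)$. Therefore $Z_1(y)=Z_1(s_\alpha y)$, and
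$$\psi Z(y)+\psi Z(s_\alpha y)=0 .$$
Pairing $z$ with $s_\alpha z$ gives $\psi Z=0$.

By the properties of $\psi$ listed above, each irreducible $Y$ with a nonzero coefficient in $Z$ is killed by $\psi$. This holds for every simple integral root $\alpha$. Since $Y$ is Hermitian and $-1\in W$, its left and right $\tau$-invariants agree. So they consist of all the simple integral roots. The only composition factor of $I(0,\nu_0)$ with that property is $J(0,\nu_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
In these types $-1\in W$, so $J(\nu)=J(0,\nu)$ is Hermitian. Part (1) is Lemma \ref{lemma:frames}(2).

For (2), apply Theorem \ref{thm:average}, and evaluate each term by Corollary \ref{cor:frames}. Since $\nu$ is regular, all the points $\nu+t\,zy$ are dominant, so they share the same frames and signs. Fix $\varphi$ and $k\in\Z^\varphi$. We need the proportion of $z\in W(\nu)$ for which
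$$|k_\beta|\le\nu_\beta+t\,(zy)_\beta\qquad\text{for all }\beta\in\varphi .$$
It is zero if some $|k_\beta|>\nu_\beta$. Otherwise let $S$ be the set of $\beta\in\varphi$ with $|k_\beta|=\nu_\beta$. The condition is that $(zy)_\beta>0$ for all $\beta\in S$. The reflections in the roots of $S$ belong to $W(\nu)$. Each changes the sign of one of these numbers and fixes the others. So the proportion is $2^{-|S|}$. In both cases it equals $\prod_\beta\chi(k_\beta,\nu_\beta)$.

For (3), recall that the Kazhdan--Lusztig polynomials for the longest element of $W(\nu)$ are all equal to $1$. So $J(0,\nu)$ is the alternating sum, over $y\in W(\nu)$, of the principal series $I\big(\nu-y\nu,(\nu+y\nu)/2\big)$. Its restriction to $K$ is $\sum_y\sgn(y)[\nu-y\nu]$.
\end{proof}

\end{document}
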